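\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\K{\mathbb{K}}
\def\M{\mathcal{M}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\title[A short proof of uniform convergence of metrics]{A Short Proof of Uniform
Convergence of Metrics on Alexandrov Surfaces with Bounded Integral Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C45; Secondary 31A05.}

\begin{abstract}
We give a short, self-contained proof of the global Reshetnyak convergence theorem
of Chen and Li: for conformal metrics of diameter one on a closed surface, the
distances converge uniformly if the curvature measures $\mu_k^1-\mu_k^2$ have weakly
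convergent nonnegative parts and the limit of $\mu_k^1$ has no atom of mass $2\pi$
or more. The proof pushes the curvature forward to the real line by one of the two
distance functions being compared. It needs neither blow-up analysis nor
Reshetnyak's local theorem, and it yields a rate of convergence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Reshetnyak described surfaces of bounded integral curvature by conformal metrics
whose logarithmic factor is a difference of subharmonic functions. At the centre of
his theory is the continuous dependence of the distance on the curvature measure
\cite[Theorem III]{R}; see \cite[Section 4.4]{F} for an exposition.

\begin{thm}[Reshetnyak]\label{local}
On a bounded domain $\Omega\subset\C$ with piecewise smooth boundary, let
$\mu_k^1,\mu_k^2$ be nonnegative Radon measures with support in $\Omega$ and weak
limits $\mu^1,\mu^2$, where all atoms of $\mu^1$ have mass below $2\pi$. Put
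$$
u_k(z)=-\frac1{2\pi}\int\log|z-\zeta|\,d(\mu_k^1-\mu_k^2)(\zeta),
$$
and define $u$ in the same way from $\mu^1-\mu^2$. Then the distances of
$e^{2u_k}|dz|^2$ tend to that of $e^{2u}|dz|^2$, uniformly on compact subsets of
$\Omega$.
\end{thm}

Troyanov \cite[Problem 9.1]{T} asked for a version on closed surfaces, and Chen and
Li \cite{CL} obtained one. The purpose of this paper is to give an elementary proof
of their theorem.

Throughout, $(\Sigma,g_0)$ is a closed connected Riemannian surface, orientable or
not, with Gauss curvature $K_0$, area element $dV$ and distance $d_0$. As in
\cite{CL}, we write $g=e^{2u}g_0\in\M(\Sigma,g_0)$ if $u\in L^1(\Sigma)$ and the
distribution
$$
\K_g=(K_0-\Delta_{g_0}u)\,dV
$$
is a signed Radon measure, called the curvature measure of $g$. A \emph{curve} is a
finite concatenation of smooth regular arcs, parametrized by $g_0$-arclength, and
$$
d_{g,\Sigma}(x,y)=\inf\Big\{\int_\gamma e^u\,ds:\ \gamma\text{ is a curve from $x$
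to $y$}\Big\},
$$
where the values on $\gamma$ are taken in the sense of Sobolev traces.

\begin{thm}[{Chen--Li \cite[Theorem 1.2]{CL}}]\label{main}
Let $g_k=e^{2u_k}g_0\in\M(\Sigma,g_0)$ have diameter $1$, and let
$\K_{g_k}=\mu_k^1-\mu_k^2$ with nonnegative Radon measures
$\mu_k^1\rightharpoonup\mu^1$ and $\mu_k^2\rightharpoonup\mu^2$. Suppose that
$\mu^1(\{x\})<2\pi$ for every $x\in\Sigma$. Then there is
$g=e^{2u}g_0\in\M(\Sigma,g_0)$ such that
\begin{enumerate}
\item $u_k\rightharpoonup u$ in $W^{1,q}(\Sigma)$ for every $q\in[1,2)$;
\item $\K_g=\mu^1-\mu^2$;
\item $d_{g,\Sigma}$ is a distance, and $d_{g_k,\Sigma}\to d_{g,\Sigma}$ uniformly
on $\Sigma\times\Sigma$.
\end{enumerate}
\end{thm}

The difficulty is to bound $d_{g_k,\Sigma}$ from below, because an almost minimizing
curve varies with $k$ and may seek out the places where $u_k$ is much smaller than
$u$. Reshetnyak's proof of Theorem \ref{local} relies on the theory of curves of
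bounded rotation. The proof of Theorem \ref{main} in \cite{CL} first treats disks of
small total curvature, and then handles the concentration points by three-circle
estimates and an induction over bubbles. Our argument consists of three observations.

\vspace{.1cm}

1) Apart from an additive constant and a uniformly small error, $|u_k-u|$ is bounded
by a logarithmic potential whose kernel is supported at a small scale $r$ (Lemma
\ref{potentials}).

\vspace{.1cm}

2) The condition on the atoms of $\mu^1$ gives a uniform H\"older bound for the
distances, with some exponent $\alpha>0$ (Lemma \ref{holder}). The condition is used
nowhere else.

\vspace{.1cm}

3) Let $f$ be the distance from a fixed point in one of the two metrics. Since $f$
is H\"older, the potential in 1) is at most $\Phi\circ f$, where $\Phi$ is a
logarithmic potential \emph{on the real line} with $\int_\R\Phi\le Cr^\alpha$. After
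the substitution $s=f(\gamma(t))$, the length that any curve $\gamma$ can save is
controlled by $\int_\R\Phi$ (Theorem \ref{comparison}).

\vspace{.1cm}

No smallness of the curvature is required in 3), so concentration points play no
special role. The two metrics can also be interchanged, so one inequality gives both
the upper and the lower bound. As the inequality is explicit, we get a rate as well.

\begin{cor}\label{rate}
In Theorem \ref{main}, let $\beta\in(0,1)$ satisfy $\mu^1(\{x\})<2\pi\beta$ for all
$x$, and let $W_k$ be the supremum of $\int\varphi\,d(\K_{g_k}-\K_g)$ over all
$1$-Lipschitz functions $\varphi$ on $(\Sigma,d_0)$. There is $C$ such that, for all
large $k$,
$$
\sup_{\Sigma\times\Sigma}|d_{g_k,\Sigma}-d_{g,\Sigma}|\le C\,W_k^{(1-\beta)/(2-\beta)}.
$$
\end{cor}

Several of the ingredients are old. The representation of the conformal factor by
Green's function is used in \cite{T}, and truncating the kernel is a standard device
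of potential theory \cite{La}. The estimate in 2) is essentially Reshetnyak's
\cite{R}, and its proof by Jensen's inequality is the one familiar from Brezis and
Merle \cite{BM}. The closest precedent for 3) is \cite[Section 3.2]{CL}, where
lengths are bounded below by projecting a curve orthogonally to a line and discarding
a set of small Hausdorff content. Moving the mass of a logarithmic potential to a
line by the Euclidean distance from a point is also the idea of the
Beurling--Nevanlinna projection theorem \cite[Section 4.5]{Ra}. The step we add is to
project by the singular distance itself. From the literature we use only textbook
facts, notably the existence of Green's function and the trace theorem.

For convergence of smooth conformal metrics on a disk, see \cite{LST}. Compactness
without fixing the conformal class is studied in \cite{D,S}, and Theorem \ref{main}
is applied to the Ricci flow in \cite{FR}.

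\section{Preliminaries on potentials of Radon measures}

\subsection{Green's function}
Multiplying $g_0$ by a constant shifts all $u_k$ by the same constant, so we may
assume $\diam(\Sigma,g_0)=1$. Let $G$ be Green's function of $(\Sigma,g_0)$
\cite[Theorem 4.13]{A}. It is symmetric, locally integrable, smooth off the
diagonal, and solves $-\Delta_{g_0}G(\cdot,y)=\delta_y-1/\Area(\Sigma,g_0)$. For some
constant $A$,
\begin{equation}\label{green}
\Big|G(x,y)-\frac1{2\pi}\log\frac1{d_0(x,y)}\Big|\le A,\qquad
|\nabla_xG(x,y)|\le\frac{A}{d_0(x,y)}.
\end{equation}
These standard bounds are recalled in Section \ref{app.green}. For $0<r\le1$ and a
nonnegative Radon measure $\nu$, put
$$
G_r=\min\Big\{G,\ A+\frac1{2\pi}\log\frac1r\Big\},\qquad
U_r^\nu(x)=\frac1{2\pi}\int_\Sigma\log^+\frac r{d_0(x,y)}\,d\nu(y).
$$
By \eqref{green}, $G_r$ is constant on $\{d_0<e^{-4\pi A}r\}$. Hence $G_r$ is
continuous on $\Sigma\times\Sigma$ and $(C/r)$-Lipschitz in each variable. Also by
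\eqref{green},
\begin{equation}\label{tail}
0\le G-G_r\le\frac1{2\pi}\log^+\frac r{d_0}.
\end{equation}

Let $h=-\int G(\cdot,y)K_0(y)\,dV(y)$, which is a smooth function. For a signed Radon
measure $\mu$ we define a real-valued Borel function $v_\mu$ by
$$
v_\mu(x)=h(x)+\int_\Sigma G(x,y)\,d\mu(y)\quad\text{if }U_1^{|\mu|}(x)<\infty,
\qquad v_\mu(x)=0\quad\text{otherwise}.
$$
If $\mu(\Sigma)=\int K_0\,dV$, then $(K_0-\Delta_{g_0}v_\mu)\,dV=\mu$. The curvature
measure $\mu$ of any $g=e^{2u}g_0\in\M(\Sigma,g_0)$ has this total mass. Thus
$u-v_\mu$ is harmonic, and $u=v_\mu+c$ almost everywhere for a constant $c$. The
restriction of $v_\mu$ to a curve agrees with its trace (Section \ref{app.trace}),
so we may compute lengths with this representative.

\subsection{Uniform estimates}
Suppose that $\mu=\mu^1-\mu^2$ with $\mu^1,\mu^2\ge0$ and
$(\mu^1+\mu^2)(\Sigma)\le M$. Since $\mu^+\le\mu^1$ and $\mu^-\le\mu^2$,
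\eqref{green} gives, at every point,
\begin{equation}\label{twosided}
-b-U_1^{\mu^2}\le v_\mu\le b+U_1^{\mu^1},\qquad b=\sup|h|+AM.
\end{equation}

\begin{lem}\label{potentials}
Let $\mu_k\rightharpoonup\mu$ be signed Radon measures with
$|\mu_k|(\Sigma),|\mu|(\Sigma)\le M$. Set $\nu_k=|\mu_k|+|\mu|$ and
$$
\epsilon_k(r)=\sup_{x\in\Sigma}\Big|\int_\Sigma G_r(x,y)\,d(\mu_k-\mu)(y)\Big|.
$$
Then, for each fixed $r\in(0,1]$, we have $\epsilon_k(r)\to0$ and
\begin{equation}\label{difference}
|v_{\mu_k}-v_\mu|\le\epsilon_k(r)+U_r^{\nu_k}\quad\text{everywhere on }\Sigma.
\end{equation}
Moreover, $v_{\mu_k}\rightharpoonup v_\mu$ in $W^{1,q}(\Sigma)$ for every $q\in[1,2)$.
\end{lem}

\begin{proof}
The functions $G_r(x,\cdot)$, $x\in\Sigma$, form a compact subset of $C^0(\Sigma)$.
A bounded, weakly convergent sequence of measures converges uniformly on such a set,
so $\epsilon_k(r)\to0$. Where $U_r^{\nu_k}=\infty$, \eqref{difference} is trivial.
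Elsewhere $U_1^{\nu_k}$ is finite too, and \eqref{difference} follows by writing
$G=G_r+(G-G_r)$ and using \eqref{tail}.

By Fubini's theorem $\int U_r^{\nu_k}dV\le CMr^2$. Integrating \eqref{difference} and
letting first $k\to\infty$ and then $r\to0$, we get $v_{\mu_k}\to v_\mu$ in $L^1$.
For $q<2$, \eqref{green} bounds $\|G(\cdot,y)\|_{W^{1,q}}$ independently of $y$, so
$v_{\mu_k}$ is bounded in $W^{1,q}$ by Minkowski's inequality. Weak convergence
follows for $1<q<2$, and therefore for $q=1$.
\end{proof}

\section{Distance functions}

For a Borel function $w:\Sigma\to\R$, let $d_w(x,y)$ be the infimum of
$\int_\gamma e^w\,ds$ over all curves from $x$ to $y$. This function is symmetric and
satisfies the triangle inequality. For $w=0$ it is $d_0$.

\subsection{A H\"older bound}
Call a curve $\gamma:[0,l]\to\Sigma$ \emph{short} if
$|t-t'|\le2d_0(\gamma(t),\gamma(t'))$ for all $t,t'$; in particular $l\le2$.
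Minimizing $g_0$-geodesics are short, and every curve is a finite concatenation of
short ones. If $\gamma$ is short and $\gamma(t_y)$ is a point of $\gamma$ nearest to
$y\in\Sigma$, then
$|t-t_y|\le2d_0(\gamma(t),\gamma(t_y))\le4d_0(\gamma(t),y)$. Consequently
\begin{equation}\label{arc}
\int_\gamma d_0(\cdot,y)^{-\beta}\,ds\le\frac{8}{1-\beta}\,l^{1-\beta}
\qquad(0<\beta<1,\ y\in\Sigma).
\end{equation}

\begin{lem}\label{holder}
Let $\beta,\rho\in(0,1)$, and let $\sigma$ be a nonnegative Radon measure with
$\sigma(\Sigma)\le M$ and $\sigma(B_\rho(x))\le2\pi\beta$ for every $d_0$-ball
$B_\rho(x)$. If $w\le b+U_1^\sigma$, then $e^w$ is integrable along every curve and
$$
d_w\le L\,d_0^{\,1-\beta},\qquad L=L(b,M,\beta,\rho).
$$
\end{lem}

\begin{proof}
Fix $x$ and let $P=(2\pi\beta)^{-1}\sigma|_{B_\rho(x)}$, a measure of mass at most
$1$. Then
$$
U_1^\sigma(x)\le\frac M{2\pi}\log\frac1\rho+\int\log\big(d_0(x,y)^{-\beta}\big)\,dP(y).
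$$
Jensen's inequality gives $\exp\int\phi\,dP\le1+\int e^\phi\,dP$ for $\phi\ge0$: put
the missing mass of $P$ at an extra point where $\phi=0$. Therefore
$$
e^{w(x)}\le e^b\rho^{-M/2\pi}
\Big(1+\frac1{2\pi\beta}\int_\Sigma d_0(x,y)^{-\beta}\,d\sigma(y)\Big)
\quad\text{for all }x\in\Sigma.
$$
By \eqref{arc} and Fubini's theorem, $\int_\gamma e^w\,ds\le Ll^{1-\beta}$ for every
short curve $\gamma$ of length $l$. Both assertions follow.
\end{proof}

\subsection{Comparison of two distances by projection}
The following inequality is the heart of the proof.

\begin{thm}\label{comparison}
Let $w,w':\Sigma\to\R$ be Borel functions. Suppose that $e^{w'}$ is integrable along
every curve and that
$$
d_{w'}\le L\,d_0^{\,\alpha},\qquad w'\le w+\epsilon+U_r^\nu,
$$
where $L>0$, $\epsilon\ge0$, $\alpha,r\in(0,1]$ and $\nu$ is a nonnegative Radon
measure. Put $\delta=Lr^\alpha\nu(\Sigma)/(\pi\alpha)$. Whenever
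$D=d_{w'}(x_0,x_1)>0$, we have
\begin{equation}\label{mult}
d_w(x_0,x_1)\ge D\,e^{-\epsilon-\delta/D}.
\end{equation}
In particular,
\begin{equation}\label{add}
d_{w'}\le d_w+L\epsilon+\delta\quad\text{on }\Sigma\times\Sigma.
\end{equation}
\end{thm}

\begin{proof}
Let $f=d_{w'}(x_0,\cdot)$, and define $\Phi:\R\to[0,\infty]$ by
$$
\Phi(s)=\frac1{2\pi\alpha}\int_\Sigma\log^+\frac{Lr^\alpha}{|s-f(y)|}\,d\nu(y).
$$
The triangle inequality gives $|f(x)-f(y)|\le L\,d_0(x,y)^\alpha$, so that
$(r/d_0(x,y))^\alpha\le Lr^\alpha/|f(x)-f(y)|$. Also
$\int_\R\log^+(a/|s|)\,ds=2a$ for $a>0$. These two facts show that
\begin{equation}\label{Phi}
U_r^\nu\le\Phi\circ f,\qquad\int_\R\Phi(s)\,ds=\delta.
\end{equation}

Let $\gamma:[0,l]\to\Sigma$ be any curve from $x_0$ to $x_1$, and put
$F=f\circ\gamma$. Then $F(0)=0$, $F(l)=D$, and
$|F(t_2)-F(t_1)|\le\int_{t_1}^{t_2}e^{w'(\gamma(t))}dt$ for $t_1<t_2$. Thus $F$ is
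absolutely continuous, with $F'\le e^{w'\circ\gamma}$ almost everywhere. By
\eqref{Phi} we have $e^w\ge e^{-\epsilon}e^{-\Phi\circ f}e^{w'}$, and so
$$
\int_\gamma e^w\,ds\ \ge\ e^{-\epsilon}\int_0^le^{-\Phi(F(t))}F'(t)\,dt
\ =\ e^{-\epsilon}\int_0^De^{-\Phi(s)}\,ds\ \ge\ D\,e^{-\epsilon-\delta/D}.
$$
The last step is Jensen's inequality. The substitution in the middle does not require
$F$ to be monotone. Indeed, if $\log^+$ is replaced by $\min\{\log^+,n\}$, then $\Phi$
becomes continuous and the identity follows from the chain rule; now let $n\to\infty$
and use dominated convergence.

Taking the infimum over $\gamma$ proves \eqref{mult}. Since $e^{-t}\ge1-t$ and
$D\le L$, we obtain \eqref{add} at pairs with $D>0$. At pairs with $D=0$ it is
trivial.
\end{proof}

\section{Convergence of distance functions}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\mu_k=\mu_k^1-\mu_k^2$, $\mu=\mu^1-\mu^2$, $v_k=v_{\mu_k}$ and $v=v_\mu$, so
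that $u_k=v_k+c_k$ with constants $c_k$. By weak convergence, there is a bound $M$
for the masses of all the $\mu_k^1+\mu_k^2$ and of $\mu^1+\mu^2$.

\vspace{.1cm}

\noindent{\bf Step 1.} \emph{The distances $d_{v_k}$ and $d_v$ are uniformly H\"older.}

Only finitely many atoms of $\mu^1$ have mass above $\pi$, so there is
$\beta\in(0,1)$ with $\mu^1(\{x\})<2\pi\beta$ for all $x$. Cover $\Sigma$ by finitely
many open balls $B_i$ with $\mu^1(\overline{B_i})<2\pi\beta$, and choose
$\rho\in(0,1)$ so that every ball of radius $\rho$ lies in some $B_i$. Since
$\limsup_k\mu_k^1(\overline{B_i})\le\mu^1(\overline{B_i})$, after dropping finitely
many $k$ we have
$$
\mu_k^1(B_\rho(x))\le2\pi\beta,\qquad\mu^1(B_\rho(x))\le2\pi\beta
\qquad\text{for all $x$ and $k$}.
$$
Put $\alpha=1-\beta$. By \eqref{twosided} and Lemma \ref{holder}, $e^{v_k}$ and $e^v$
are integrable along every curve, and $d_{v_k},d_v\le L\,d_0^{\,\alpha}$ with $L$
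independent of $k$.

\vspace{.1cm}

\noindent{\bf Step 2.} \emph{$d_{v_k}\to d_v$ uniformly.}

By Step 1 and \eqref{difference}, Theorem \ref{comparison} applies both to
$(w,w')=(v_k,v)$ and to $(w,w')=(v,v_k)$, with $\epsilon=\epsilon_k(r)$ and
$\nu=\nu_k$. Hence
\begin{equation}\label{final}
\sup_{\Sigma\times\Sigma}|d_{v_k}-d_v|\le L\,\epsilon_k(r)+\frac{2LM}{\pi\alpha}\,r^\alpha
\qquad(0<r\le1).
\end{equation}
Let $k\to\infty$, using Lemma \ref{potentials}, and then let $r\to0$.

\vspace{.1cm}

\noindent{\bf Step 3.} \emph{$d_v$ is a distance, and $c_k$ converges.}

By \eqref{twosided}, $0\le v+b+U_1^{\mu^2}$. Apply \eqref{mult} with $w=v$, $w'=0$,
$\epsilon=b$, $\nu=\mu^2$, and with the three constants $L,\alpha,r$ of that theorem
equal to $1$. This gives
$$
d_v(x,y)\ge d_0(x,y)\exp\Big(-b-\frac M{\pi d_0(x,y)}\Big)>0\qquad\text{for }x\ne y.
$$
Thus $d_v$ is a distance and $0<\sup d_v<\infty$. Since
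$d_{g_k,\Sigma}=e^{c_k}d_{v_k}$ has supremum $1$, Step 2 shows that
$$
c_k=-\log\sup d_{v_k}\ \longrightarrow\ c:=-\log\sup d_v.
$$

Set $u=v+c$ and $g=e^{2u}g_0$. Then (1) follows from Lemma \ref{potentials}. As
$\mu(\Sigma)=\lim\mu_k(\Sigma)=\int K_0\,dV$, we have $g\in\M(\Sigma,g_0)$ and
$\K_g=\mu$, which is (2). Finally,
$d_{g_k,\Sigma}=e^{c_k}d_{v_k}\to e^cd_v=d_{g,\Sigma}$ uniformly, which proves (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{rate}]
Use the given $\beta$ in Step 1. Dividing $d_{v_k}$ and $d_v$ by their suprema, we see
that
$$
\sup|d_{g_k,\Sigma}-d_{g,\Sigma}|\le 2e^{c}\sup|d_{v_k}-d_v|.
$$
Since $G_r(x,\cdot)$ is $(C/r)$-Lipschitz, $\epsilon_k(r)\le CW_k/r$. If
$0<W_k\le1$, take $r=W_k^{1/(1+\alpha)}$ in \eqref{final}. If $W_k=0$, let $r\to0$.
If $W_k>1$, the estimate is trivial because both diameters are $1$.
\end{proof}

\section{Appendix}

For completeness we verify the two standard facts quoted in Section 2.

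\subsection{The bounds on Green's function}\label{app.green}
In an isothermal chart with $g_0=e^{2\varphi}|dz|^2$, the function
$R(z,\zeta)=G(z,\zeta)+\frac1{2\pi}\log|z-\zeta|$ is a distributional solution of
$$
(\Delta_z+\Delta_\zeta)R=\frac{e^{2\varphi(z)}+e^{2\varphi(\zeta)}}{\Area(\Sigma,g_0)}.
$$
So $R$ is smooth, by elliptic regularity. As $|z-\zeta|$ is locally comparable to
$d_0$ and $\Sigma$ is compact, \eqref{green} follows. Orientability plays no role: on
a nonorientable surface, $G(x,y)$ is obtained by summing Green's function of the
orientable double cover over the two preimages of $y$.

\subsection{Traces on curves}\label{app.trace}
Let $\gamma$ be a smooth short curve. The trace is a bounded linear map
$W^{1,1}(\Sigma)\to L^1(\gamma)$ that agrees with restriction on Lipschitz functions
\cite[Theorem 18.1]{Le}. The function $v^r=h+\int G_r(\cdot,y)\,d\mu(y)$ is Lipschitz.
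The kernel $G-G_r$ vanishes where $d_0\ge r$, satisfies \eqref{tail}, and has
$x$-gradient at most $A/d_0$. Hence $\|v_\mu-v^r\|_{W^{1,1}}\le Cr|\mu|(\Sigma)$. On
the other hand, $U_1^{|\mu|}\in L^1(\gamma)$ by \eqref{arc}, so
$|v_\mu-v^r|\le U_r^{|\mu|}\to0$ in $L^1(\gamma)$ by dominated convergence. Therefore
the trace of $v_\mu$ is its restriction to $\gamma$.

If $e^u\in W^{1,1}$ near $\gamma$, it makes no difference whether one takes the trace
of $e^u$ or exponentiates the trace of $u$. Indeed, traces commute with the Lipschitz
maps $t\mapsto\min\{e^t,n\}$, and $\min\{e^u,n\}\to e^u$ in $W^{1,1}$ near $\gamma$.

\end{document}
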